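\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Curved dark solitons]{Curved dark solitons for the Gross--Pitaevskii equation: the law of motion on a time interval independent of the width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study dark solitons of width $\e$ that lie along a moving closed curve or surface, for the Gross--Pitaevskii equation in dimensions two and three. The soliton travels through an analytic flow of density $\rho$ and velocity $u$, with relative normal speed $V$, $V^2<\rho$, and mean curvature $H$. We prove that such solutions exist on a time interval independent of $\e$ if and only if
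$\dot V=\frac13(\rho-V^2)H+\frac12\p_\nu\rho-\frac12V\dv u$.
This justifies, locally in time, the formal laws for ring dark solitons and for the contour dynamics of dark solitons. No symmetry or smallness is assumed, and the soliton may be black. Because of the snake instability, the proof is carried out in analytic spaces.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be $\R^d$ or a flat torus of dimension $d$, with $d\in\{2,3\}$. A Bose--Einstein condensate with healing length $\e$, in a real potential $W(t,x)$, is described by the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\e\p_t\psi+\frac{\e^2}{2}\Delta\psi=(|\psi|^2-1+W)\psi,\qquad x\in X.
\end{equation}
On the line, with $W=0$, it has the travelling waves $V-i\kappa\tanh(\kappa(x-Vt)/\e)$, where $\kappa=\sqrt{1-V^2}$. These are the dark solitons, and the one with $V=0$ is called black. In higher dimensions dark solitons appear as thin curved sheets of low density. The problem addressed here is to derive the motion of these sheets from \eqref{GP}.

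Away from the sheet, $\psi$ is described by a solution of the compressible Euler equations
\begin{equation}\label{Euler}
\p_t\phi+\tfrac12|u|^2+\rho-1+W=0,\qquad \p_t\rho+\dv(\rho u)=0,\qquad u=\nabla\phi .
\end{equation}
We work near a given time, which we take to be $t=0$. Call a function \emph{strip analytic} if, for some $r>0$, it has a square integrable holomorphic extension to $\{|t|<r,\ |\operatorname{Im}x|<r\}$. On the torus this just means real analytic. Throughout the paper, $\rho-1$ and $\phi$ are strip analytic and $\inf\rho>0$. The basic example is $\rho=1$, $\phi=W=0$.

Let $\Sigma_t\subset X$ be a smooth family of compact embedded hypersurfaces without boundary, with a unit normal $\nu$. Let $s$ be the signed distance to $\Sigma_t$, with $\nabla s=\nu$ on $\Sigma_t$. The normal speed relative to the fluid and the mean curvature are
\[
V=-(\p_t+u\cdot\nabla)s,\qquad H=\Delta s\qquad\text{on }\Sigma_t .
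\]
We always assume that the motion is subsonic, $V^2<\rho$, and we put $\kappa=\sqrt{\rho-V^2}$. Functions on $\Sigma_t$ are extended constantly along normals. A dot denotes the derivative along $\p_t+(u+V\nu)\cdot\nabla$.

We say that $\Sigma_t$ \emph{carries a dark soliton} if there are $\tau,C>0$ and smooth real functions $\omega,h$ on the moving hypersurface with the following property. For all small $\e$, equation \eqref{GP} has a solution $\psi^\e\in1+C([-\tau,\tau];H^2(X))$ such that
\begin{equation}\label{carry}
\Big|\psi^\e-e^{i(\phi/\e+\omega)}\Big(V-i\kappa\tanh\big(\kappa(s/\e-h)\big)\Big)\Big|\le C(\e+|s|)
\end{equation}
in a fixed tubular neighborhood of $\Sigma_t$. The full statement of our result is Theorem \ref{main}. Here is a shorter form.

\begin{thm}\label{soft}
The family $\Sigma_t$ carries a dark soliton if and only if, for $t$ near $0$,
\begin{equation}\label{law}
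\dot V=\frac{\rho-V^2}{3}\,H+\frac12\,\p_\nu\rho-\frac12\,V\dv u .
\end{equation}
In that case the family is real analytic.
\end{thm}

By the Cauchy--Kovalevskaya theorem, \eqref{law} has a local solution for every analytic $\Sigma_0$ and every analytic subsonic initial speed. Thus all these data are realized by solutions of \eqref{GP}.

\begin{rem}
The hypersurface need not be close to a plane or a sphere, the soliton need not be shallow, and $V$ may change sign. The result has two limitations. It is local in time: it applies around each time at which \eqref{law} holds, but we do not obtain one family $\psi^\e$ on the whole lifespan of \eqref{law}. Also, the initial data for \eqref{GP} are constructed in the proof, and may be perturbed only by $e^{-c/\e}$. This is the size one expects from the instability recalled below.
\end{rem}

\subsection{Previous results on the motion of dark solitons}

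Several cases of \eqref{law} are well known at a formal level. For $\rho=1$ and $u=0$ it reads $\dot V=\frac13(1-V^2)H$. In the plane this is the contour dynamics of Mironov, Smirnov and Smirnov \cite{MSS}; see also Kamchatnov \cite{Kam}. For a sphere of radius $R(t)$ it implies that $R^{d-1}(1-\dot R^2)^{3/2}$ is constant, which for $d=2$ is the law of ring dark solitons of Kivshar and Yang \cite{KY}. For a flat soliton in a fluid at rest it gives $\dot V=-\frac12\p_\nu W$, the law of Busch and Anglin \cite{BA} and Konotop and Pitaevskii \cite{KP}. One-dimensional flows were considered in \cite{BA,IK}, rings in traps in \cite{KK}, and filaments and shells in traps in \cite{KWCF}. These derivations rest on formal expansions or adiabatic invariants.

On the rigorous side, asymptotic stability on the line was proved by B\'ethuel, Gravejat and Smets \cite{BGS} and by Gravejat and Smets \cite{GS}. Recently, Holmer and Malik \cite{HM} justified an effective law for one-dimensional gray solitons in a slowly varying field coupled to the momentum, and described the sound that they emit. In higher dimensions, Chiron and Rousset \cite{CR} justified the KP-I approximation, which concerns shallow and almost flat waves. Real stationary solutions solve an equation of Allen--Cahn type, for which curved layers are classical; see for instance \cite{PR}. We know of no earlier rigorous derivation of the motion of curved dark solitons of finite depth.

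The main obstacle is the transverse, or snake, instability found by Kuznetsov and Turitsyn \cite{KT}. See Rousset and Tzvetkov \cite{RT} for the linear theory, and Paddick \cite{Pad} for nonlinear instability in the Euler--Korteweg system. In the scaling \eqref{GP}, perturbations can grow like $e^{Ct/\e}$. Hence an approximation of algebraic order in $\e$ gives no control by itself on times of order one.

\subsection{Thin structures in related equations}

Jerrard \cite{Jer} and del Pino, Jerrard and Musso \cite{dPJM} constructed interfaces for semilinear wave equations along timelike minimal surfaces. For the Gross--Pitaevskii equation, del Pino, Juneman, Musso and Wei \cite{dPJMW} constructed vortex filaments along any smooth closed embedded binormal flow. Theorem \ref{soft} is a counterpart in codimension one. In those works the limit law is well posed, whereas \eqref{law} is elliptic in space-time.

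Analytic regularity gives lifespans independent of the thickness for vortex layers \cite{BP}, almost-sharp SQG fronts \cite{FR} and the three-phase Muskat problem \cite{CZ}. As in these papers, we pay for lost derivatives by shrinking a domain of analyticity.

We use four other known devices. The first is to make $O(1/\e)$ corrections, each costing $O(\e)$ of analyticity, as in Neishtadt \cite{Nei}. The second is to beat the factor $e^{Ct/\e}$ with an exponentially small residual, as in G\'erard \cite{Ger}. The third is to measure analyticity through a parameter, as in Angenent \cite{Ang}. The fourth is to integrate from the vertices of a complex polygon, as in the theory of singularly perturbed ordinary differential equations \cite{Was}.

\subsection{Organization of the paper}

Section \ref{setting} contains the equations, the function spaces and the statement of Theorem \ref{main}. In Section \ref{energy} we prove two energy estimates in complex time, one for sound waves and one for the displacement of the soliton. Section \ref{approx} builds an approximate solution of algebraic order by matched expansions. Section \ref{linear} gives an approximate right inverse for the linearized operator. The proof is completed in Section \ref{proof}. Sections \ref{energy} and \ref{linear} are the core of the argument.

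\section{Functional setting and main theorem}\label{setting}

\subsection{Equations near a moving hypersurface}

Write $\psi=\sqrt\rho\,e^{i\phi/\e}\Psi$. By \eqref{Euler}, equation \eqref{GP} becomes
\begin{equation}\label{G}
\cG(\Psi):=i\e D\Psi+\frac{\e^2}2\Delta_\rho\Psi+\e^2q\Psi-\rho(|\Psi|^2-1)\Psi=0,
\end{equation}
where $D=\p_t+u\cdot\nabla$, $\Delta_\rho=\rho^{-1}\dv(\rho\nabla\,\cdot\,)$ and $q=\Delta\sqrt\rho/(2\sqrt\rho)$.

Put $\Sigma=\Sigma_0$, and parametrize $\Sigma_t$ by $Y(t,y)$, $y\in\Sigma$, where $\p_tY=u+V\nu$ and $Y(0,y)=y$. We shall use displaced hypersurfaces $\Sigma^\e_t=\{Y+h^\e\nu\}$, where $h^\e(t,y)$ is smooth in all variables and $h^0=0$. If $\nu^\e$ is their normal, we take the coordinates
\begin{equation}\label{coord}
x=Y+h^\e\nu+s\nu^\e,\qquad z=s/\e .
\end{equation}
From now on $s$ is the signed distance to $\Sigma_t^\e$, and a prime on a function of $z$ denotes $\p_z$. The metric is $ds^2$ plus a metric in $y$. Moreover $D=\p_t+b^s\p_s+b^y\cdot\nabla_y$, with $b^s=-V$ and $b^y=0$ at $s=\e=0$. Expanding at fixed $z$ gives $\cG=\cG_0+\e\cG_1+\cdots$, with
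\begin{equation}\label{G01}
\begin{aligned}
\cG_0(\Psi)&=-iV\Psi'+\tfrac12\Psi''-\rho(|\Psi|^2-1)\Psi,\\
\cG_1(\Psi)&=i\p_t\Psi+i\beta\Psi'+\tfrac12(H+\p_\nu\rho/\rho)\Psi'-\varrho\,(|\Psi|^2-1)\Psi .
\end{aligned}
\end{equation}
Here $\beta$ and $\varrho$ are real and affine in $z$, and $\varrho'=\p_\nu\rho$. In expressions in the variable $z$, the coefficients $\rho,V,\kappa,H$ are evaluated on $\Sigma_t$.

For any real $\omega(t,y)$, the equation $\cG_0(Q)=0$ is solved by
\begin{equation}\label{Q}
Q=e^{i\omega}\rho^{-1/2}(V-i\kappa\tanh\kappa z).
\end{equation}
If $V+i\kappa=\sqrt\rho\,e^{i\alpha}$ with $0<\alpha<\pi$, then $Q\to e^{i(\omega\mp\alpha)}$ as $z\to\pm\infty$. Let $\la f,g\ra=\int_\R\operatorname{Re}(\bar fg)\,dz$. Since $|Q|\to1$ at both ends,
\begin{equation}\label{orth}
iQ'\ \text{ and }\ (|Q|^2-1)Q\ \text{ are orthogonal to both }Q'\text{ and }iQ .
\end{equation}
Direct integration also gives $\la Q,Q'\ra=0$ and
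\[
\la Q',Q'\ra=\frac{4\kappa^3}{3\rho},\qquad
\la i\p_tQ,Q'\ra=-\frac{2\kappa}{\sqrt\rho}\,\p_t\frac V{\sqrt\rho},\qquad
\la z(|Q|^2-1)Q,Q'\ra=-\frac{\kappa^3}{3\rho^2}.
\]
Using $\dot\rho=-\rho\dv u+V\p_\nu\rho$, we obtain the identity behind \eqref{law}:
\begin{equation}\label{proj}
\la\cG_1(Q),Q'\ra=-\frac{2\kappa}\rho\,\mathcal E,\qquad
\mathcal E:=\dot V-\frac{\kappa^2}3H-\frac12\p_\nu\rho+\frac12V\dv u .
\end{equation}
Under a normal displacement $\zeta$, the variations of $V$ and $H$ are $\p_t\zeta$ and $-\Delta_{\Sigma_t}\zeta$, up to multiples of $\zeta$. So the linearization of $\mathcal E$ has the principal part
\begin{equation}\label{ell}
\p_t^2+\frac{\kappa^2}3\Delta_{\Sigma_t}.
\end{equation}

\subsection{Preliminaries}\label{prelim}

In this subsection, and in Sections \ref{energy}--\ref{linear}, the family $\Sigma_t$ is analytic.

We shall give complex values to $t$ and $y$. The imaginary unit used for this is denoted by $\iota$, and is unrelated to the $i$ in \eqref{GP}. In other words, we regard \eqref{G} as a real polynomial system for $(\operatorname{Re}\Psi,\operatorname{Im}\Psi)$ and complexify that system. The expressions $\bar\Psi$, $|\Psi|^2$ and $\la f,g\ra$ are then holomorphic in their arguments. A \emph{scalar} is the complexification of a real valued function.

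Fix $\gamma=\min_\Sigma\kappa(0,\cdot)$. Let $L^2_\gamma$ and $H^2_\gamma$ be the Sobolev spaces on $\R_z$ with weight $\cosh\gamma z$. A \emph{profile} is a function of $(t,y,z)$, holomorphic in $(t,y)$ near $\{0\}\times\Sigma$, which decays with all its $z$-derivatives at some uniform exponential rate larger than $\gamma$. Fix a smooth $m(z)$, equal to $0$ for $z\le1$ and to $1$ for $z\ge2$, and set
\[
\cL U=-iVU'+\tfrac12U''-\rho(|Q|^2-1)U-2\rho\operatorname{Re}(\bar QU)Q,
\]
\[
e_0=imQ,\qquad e_1=mQ\Big(iz+\frac V{2\rho}\Big).
\]
The operator $\cL$ is the linearization of $\cG_0$. It is symmetric, and $\cL Q'=\cL(iQ)=0$.

\begin{lem}\label{ode}
There is a bounded linear map $r\mapsto(U,a_0,a_1)$ from $L^2_\gamma$ to $H^2_\gamma\times\R^2$, holomorphic in $(t,y)$ near $\{0\}\times\Sigma$ when $\omega$ is analytic, such that $\la r,Q'\ra=0$ implies
\[
\cL(U+a_0e_0+a_1e_1)=r,\qquad a_1=2\rho\kappa^{-2}\la r,iQ\ra .
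\]
If $r$ is a profile, so is $U$.
\end{lem}

\begin{proof}
For $U=Q(p+i\vartheta)$, the limit of $\cL U=0$ as $z\to\pm\infty$ is
\begin{equation}\label{limit}
V\vartheta'+\tfrac12p''-2\rho p=0,\qquad \tfrac12\vartheta''-Vp'=0 .
\end{equation}
Its exponents are $0,0,\pm2\kappa$, and its polynomial solutions are $\vartheta=a_0+a_1z$, $p=Va_1/(2\rho)$. In particular $\cL e_0$ and $\cL e_1$ are profiles.

A first order system on the line with hyperbolic limits is Fredholm, and its index is the number of unstable exponents at $-\infty$ minus that at $+\infty$ \cite{Pal,San}. After conjugation by the weight these numbers are $1$ and $3$. So $\cL:H^2_\gamma\to L^2_\gamma$ has index $-2$, and the map
\[
(U,a_0,a_1,c)\mapsto\big(\cL(U+a_0e_0+a_1e_1)+cQ',\ \la U,Q'\ra\big)
\]
has index $0$. If the first component is orthogonal to $Q'$, then $c=0$. The solutions of the homogeneous equation that decay exponentially at $-\infty$ form a line, spanned by $Q'$. Hence the map is injective, and therefore invertible. We apply its inverse, which depends holomorphically on the parameters, to $(r,0)$.

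For any function $F$,
\begin{equation}\label{flux}
\operatorname{Re}(\overline{iQ}\,\cL F)=\big(-V\operatorname{Re}(\bar QF)+\tfrac12\operatorname{Im}(\bar QF'-\bar Q'F)\big)' .
\end{equation}
For $F=Q(p+i\vartheta)$, the bracket is asymptotic to $-Vp+\frac12\vartheta'$. This gives the formula for $a_1$. For the last claim, use a slightly larger weight and differentiate the equation.
\end{proof}

We now define the analytic spaces. Let $T>0$ be small, let $T/2\le\lambda\le T$, and consider the square
\[
\Omega_\lambda=\{t_1+\iota t_2:\ |t_1|+|t_2|<\lambda\}.
\]
For a Hilbert space $\mathsf H$, let $E_\lambda(\mathsf H)$ be the space of holomorphic $a:\Omega_\lambda\to\mathsf H$ for which
\[
\|a\|^2_{E_\lambda}=\sup_{\lambda'<\lambda}\int_{\p\Omega_{\lambda'}}\|a(t)\|_{\mathsf H}^2\,|dt|
\]
is finite. This is the Hardy--Smirnov space \cite[Chapter 10]{Dur}. Its norm is equivalent to the $L^2$ norm of the boundary values, and polynomials in $t$ are dense. Cauchy's formula and Schur's test give
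\begin{equation}\label{cauchyt}
\|\p_ta\|_{E_{\lambda-\eta}}\le C\eta^{-1}\|a\|_{E_\lambda},\qquad
\sup_{\Omega_{\lambda-\eta}}\|a\|_{\mathsf H}\le C\eta^{-1/2}\|a\|_{E_\lambda}.
\end{equation}
For functions on $X$, on $\Sigma$ or on a collar of $\Sigma$, and for integers $k\ge0$, put
\[
|a|_k=\sum_{j+l\le k}T^{j+l-k}\|\p_t^j\nabla^la\|_{E_\lambda(L^2)} .
\]
On $\Sigma$ we also use the real interpolation norms
\[
|a|_{k+1/2}^2=\int_0^\infty K_k(\sigma,a)^2\,\frac{d\sigma}{\sigma^2},\qquad
K_k(\sigma,a)=\inf_{a=f+g}\big(|f|_k+\sigma|g|_{k+1}\big).
\]
Linear estimates at integer orders pass to half-integer orders, and $|a|_{k+1/2}^2\le C|a|_k|a|_{k+1}$; see \cite[Chapter 3]{BL}. Functions on $\Sigma$ may take values in $L^2_\gamma$ or $H^2_\gamma$.

Next we add analyticity along $\Sigma$. Let $s_0>0$ be small, and let $0\le\chi(s)\le1$ be a cutoff equal to $1$ for $|s|\le s_0$ and supported in $|s|<2s_0$. We assume $T\le s_0$. Let $\pi$ be the nearest point projection onto $\Sigma$. For small $w\in\R^d$, define a diffeomorphism of $X$ in the normal coordinates of $\Sigma$ by
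\[
\Gamma_w(y,s)=\big(\pi(y+\chi(s/2)w),\,s\big).
\]
We consider functions $a$ for which $a_w=a\circ\Gamma_w$ extends holomorphically to complex $|w|<\lambda$, and we set
\begin{equation}\label{norm}
\|a\|_{k,\lambda}=\sup_{|w|<\lambda}|a_w|_k .
\end{equation}

If a differential operator has coefficients analytic in $(t,y)$ in the collar, its conjugate by $\Gamma_w$ extends holomorphically in $w$, and its coefficients change by $O(|w|)$ with all their derivatives. Whenever we invert such an operator, we prove invertibility for all these conjugates, with uniform bounds. The inverse is then holomorphic in $w$. By uniqueness, for real $w$ it is the conjugate of the inverse, so it acts on the spaces \eqref{norm}. For this reason we make estimates at a fixed $w$ and omit $w$ from the notation. Uniqueness also shows that all our operations preserve $\iota$-reality for real $(t,w)$.

Constants are independent of $T,\lambda,\eta,w$ and $\e$.

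\begin{lem}\label{spaces}
Let $T/2\le\lambda-\eta<\lambda\le T$.
\begin{enumerate}
\item[(i)] For functions on $\Sigma$ and $k\in\{0,\frac12,\dots,\frac52\}$, we have
$\|a\|_{k+1/2,\lambda-\eta}\le C\eta^{-1/2}\|a\|_{k,\lambda}$.
\item[(ii)] For functions on $\{|s|<s_0\}$, we have $\|f|_{s=0}\|_{1/2,\lambda}\le C\|f\|_{1,\lambda}$.
\item[(iii)] Given scalars $a_0,a_1$ on $\Sigma$, there is a scalar $\theta$ on $\{s\ge0\}$, vanishing for $s\ge T$, such that $\theta=a_0$ and $\p_s\theta=a_1$ at $s=0$, and
\[
\|\theta\|_{2,\lambda}+\|s\,\p^3_{t,y,s}\theta\|_{0,\lambda}\le C\big(\|a_0\|_{3/2,\lambda}+\|a_1\|_{1/2,\lambda}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\sigma\le2T$ define $J_\sigma a(t)=(1-\sigma^2\Delta_\Sigma)^{-2}a(e^{-\sigma/T}t)$. We claim that, for nonnegative integers with $k\le l+j\le3$,
\begin{equation}\label{J}
|\p_\sigma^jJ_\sigma a|_l\le C\sigma^{k-l-j}|a|_k .
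\end{equation}
Let $A$ be the conjugate of $\Delta_\Sigma$ by $\Gamma_w$. By the usual elliptic energy estimate, $(1-\sigma^2A)^{-1}$ gains $r\in\{0,1,2\}$ derivatives with norm $C\sigma^{-r}$. Also, $\p_\sigma^j(1-\sigma^2A)^{-2}$ is a combination of the operators $\sigma^{2r-j}A^r(1-\sigma^2A)^{-2-r}$ with $j/2\le r\le j$. This proves the analogue of \eqref{J} for the spatial factor. On the time factor $\p_\sigma$ acts as $-T^{-1}t\p_t$, and $e^{-\sigma/T}\Omega_\lambda$ is at distance comparable to $\sigma$ from $\p\Omega_\lambda$. So the analogue for this factor follows from \eqref{cauchyt}. The Leibniz rule gives \eqref{J}.

(i) If $Z$ is a vector field tangent to $\Sigma$, then $Za_w=Z(y)\cdot\p_wa_w$, because $a_w(y)$ depends only on $y+w$. Cauchy's estimates in $w$ and $t$ give $\|a\|_{k+1,\lambda-\eta}\le C\eta^{-1}\|a\|_{k,\lambda}$ for integer $k$. The interpolation inequality then gives (i) for such $k$.

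By \eqref{J}, both $|(1-J_\eta)a|_0$ and $\eta|J_\eta a|_1$ are at most $CK_0(\eta,a)\le C\eta^{1/2}|a|_{1/2}$. Applying Cauchy's estimate to $(1-J_\eta)a$ gives the case $k=\frac12$. The remaining cases follow by applying this one to derivatives of $a$.

(ii) After a cutoff in $s$, use $K_0(\sigma,f(0))\le|f(\sigma)-f(0)|_0+\sigma|f(\sigma)|_1$ and Hardy's inequality.

(iii) Take $\theta=\chi(2s_0s/T)\big[(2J_s-J_{2s})a_0+sJ_sa_1\big]$, which has the required traces. By \eqref{J}, $|\p_s^jJ_sa|_l\le Cs^{k-l-j}K_k(s,a)$ whenever $k+1\le l+j\le3$. A derivative of the cutoff costs $T^{-1}$, and $T^{-1}|a|_l\le|a|_{l+1}$. So at fixed $s$, every term to be estimated is bounded by $Cs^{-1}(K_1(s,a_0)+K_0(s,a_1))$. Square and integrate in $s$.
\end{proof}

\subsection{Statement of the main result}

A function on the complement of the moving hypersurface is \emph{piecewise analytic} if it is analytic, if its restrictions $f^\pm$ to the two sides extend analytically across the hypersurface, and if it is strip analytic for large $|x|$ when $X=\R^d$. The normal $\nu$ points to the $+$ side, and we write $[f]=f^+-f^-$ on $\Sigma_t$.

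\begin{thm}\label{main}
Let $(\rho,\phi)$ and the smooth subsonic family $\Sigma_t$ be as in the introduction.
\begin{enumerate}
\item[(i)] If $\Sigma_t$ carries a dark soliton on $[-\tau,\tau]$, then \eqref{law} holds on this interval.
\item[(ii)] If \eqref{law} holds for $t$ near $0$, then the family is real analytic for $t$ near $0$.
\item[(iii)] In that case there are $\tau,c,C>0$, analytic functions $\omega,h$, a piecewise analytic function $\theta_0$, and for all small $\e$ a datum $\psi_0^\e\in1+H^2(X)$, with the following property. Whenever $\|\psi^\e(0)-\psi^\e_0\|_{H^2}\le e^{-c/\e}$, the solution $\psi^\e$ of \eqref{GP} exists on $[-\tau,\tau]$ and satisfies \eqref{carry}. Moreover, on $[-\tau,\tau]\times X$,
\begin{equation}\label{outside}
\big|\psi^\e-\sqrt\rho\,e^{i(\phi/\e+\theta_0)}\big|\le C\big(\e+e^{-c\operatorname{dist}(x,\Sigma_t)/\e}\big).
\end{equation}
The phase $\theta_0$ solves the acoustic equation $D(\rho^{-1}D\theta_0)=\Delta_\rho\theta_0$ away from $\Sigma_t$, and $[\theta_0]=-2\alpha$.
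\end{enumerate}
\end{thm}

\begin{rem}[Choice of the time domain]
The phase jump $-2\alpha$ varies, so the soliton emits sound. Each correction must therefore solve a hyperbolic transmission problem together with the elliptic equation \eqref{ell}. To reach the accuracy $e^{-c/\e}$, we solve both in the same space and with no loss of derivatives. The square allows this. Its boundary is a pair of paths from $-\iota\lambda$ to $\iota\lambda$ along which the imaginary part of $t$ increases, and on such paths the sound waves obey an elliptic estimate. It is also a pair of paths from $-\lambda$ to $\lambda$ along which the real part increases, and on such paths \eqref{ell} obeys an elliptic estimate.
\end{rem}

\section{A priori energy estimates}\label{energy}

All unknowns in this section are scalars. Real parts, imaginary parts, bars and the Hermitian product $(\cdot,\cdot)$ of $L^2$ refer here to $\iota$. We write $\|\cdot\|$ for the norm of $L^2(\p\Omega_\lambda;L^2)$. All coefficients are holomorphic in $t$ and bounded with their derivatives.

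\subsection{Sound waves}

Let $D=\p_t+b\cdot\nabla$, and let $\Delta_\rho$ be a second order operator on $X$. Assume that
\begin{equation}\label{hyp}
\begin{gathered}
b=b_0(x)+O(T),\qquad \rho=\rho_0(x)+O(T),\qquad \inf(\rho_0-|b_0|^2)>0,\\
\text{the principal coefficients of $\Delta_\rho$ are }\delta_{kl}+O(T),
\end{gathered}
\end{equation}
where $b_0$ and $\rho_0$ are fixed and real.

\begin{lem}\label{sound}
Let $T$ be small and $0<\e\le T$. For $f_1,f_2\in E_\lambda(L^2)$, the problem
\begin{equation}\label{bog}
Dn+\tfrac12\Delta_\rho\theta=f_1,\qquad D\theta+2\rho n-\frac{\e^2}2\Delta_\rho n=\e f_2,\qquad\theta(\pm\iota\lambda)=0
\end{equation}
has a unique solution with $\theta,n\in E_\lambda(H^2)$ and $\p_t\theta,\p_tn\in E_\lambda(L^2)$. It satisfies
\[
\|\nabla^2\theta\|+\|\nabla n\|+\e\|\nabla^2n\|+\|\p_tn\|+T^{-1}\big(\|\theta\|+\|\nabla\theta\|+\|n\|\big)\le C(\|f_1\|+\|f_2\|).
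\]
\end{lem}

\begin{proof}
Consider first general right-hand sides $F_1,F_2$ in \eqref{bog}. Parametrize either boundary path from $-\iota\lambda$ to $\iota\lambda$ by arclength, $t=t(r)$, so that $\operatorname{Im}t_r=1/\sqrt2$. Then
\[
\frac d{dr}(\theta,n)=t_r(\p_t\theta,n)+\bar t_r(\theta,\p_tn).
\]
Insert the equations and integrate by parts in $x$. This gives
\[
\frac d{dr}\operatorname{Im}(\theta,n)=-\frac1{\sqrt2}\int_X\Big(\frac12|\nabla\theta|^2+2\operatorname{Re}(\bar n\,b_0\cdot\nabla\theta)+2\rho_0|n|^2+\frac{\e^2}2|\nabla n|^2\Big)+\mathrm{Err}.
\]
With $N^2=\int_X(|\nabla\theta|^2+|n|^2+\e^2|\nabla n|^2)$, the error satisfies
\[
|\mathrm{Err}|\le C\big(TN^2+\|\theta\|_{L^2(X)}N+|(F_1,\theta)|+|(F_2,n)|\big).
\]
By \eqref{hyp}, the quadratic form is at least $cN^2$. Since $\theta$ vanishes at both ends, integration over the two paths gives
\begin{equation}\label{en1}
\|\nabla\theta\|^2+\|n\|^2+\e^2\|\nabla n\|^2\le C\|\theta\|^2+C\int_{\p\Omega_\lambda}\big(|(F_1,\theta)|+|(F_2,n)|\big)|dt| .
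\end{equation}
By density the computation also applies to the first spatial derivatives of $(\theta,n)$, with the products read as $H^{-1}$--$H^1$ pairings.

Put $\|f\|=\|f_1\|+\|f_2\|$ and
\[
A=\|\nabla\theta\|+\|n\|,\qquad B=\|\nabla^2\theta\|+\|\nabla n\|+\e\|\nabla^2n\|+\|f\| .
\]
Poincar\'e's inequality on $\p\Omega_\lambda$ and the second equation give $\|\theta\|\le CT\|\p_t\theta\|\le CT(A+TB)$. Hence \eqref{en1} gives $A^2\le C(T^2A^2+TAB+T^2B^2)$, so that $A\le CTB$.

The pair $(\p_k\theta,\p_kn)$ solves the same problem with
\[
F_1=\p_kf_1+O(|\nabla n|+|\nabla\theta|+|\nabla^2\theta|+|\theta|),\qquad
F_2=\e\p_kf_2+O(|\nabla\theta|+|n|+\e^2|\nabla n|+\e^2|\nabla^2n|).
\]
We apply \eqref{en1} and move $\p_k$ off $f_1$ and $f_2$. The result is $B^2\le C\|f\|B+CTB^2$, so $B\le C\|f\|$. The first equation bounds $\p_tn$.

For existence, fix $\e$ and join the coefficients linearly to those with $b=0$, $\rho=1$ and $\Delta_\rho=\Delta$. Assumption \eqref{hyp} holds uniformly along the segment. At its end the Fourier transform reduces \eqref{bog} to
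\[
\p_t^2\hat\theta+(|\xi|^2+\e^2|\xi|^4/4)\hat\theta=\text{data},\qquad\hat\theta(\pm\iota\lambda)=0,
\]
which is uniquely solvable for each $\xi$. So the range contains all data that are polynomial in $t$ and have bounded frequency support. The range is closed by the a priori estimate, and the method of continuity finishes the proof.
\end{proof}

\subsection{Displacements}

Let $E$ be an operator on $\Sigma$ of the form
\[
E=\p_t^2+a^{kl}\nabla_k\nabla_l+\text{terms of order at most one in }(t,y).
\]
Assume that $a^{kl}$ is within $O(T)$ of a fixed real positive definite tensor $a_0^{kl}$.

\begin{lem}\label{disp}
For small $T$ and $k\in\{0,\frac12,1\}$, the problem $E\zeta=F$, $\zeta(\pm\lambda)=0$ has a unique solution, and $|\zeta|_{k+2}\le C|F|_k$.
\end{lem}

\begin{proof}
On either boundary path from $-\lambda$ to $\lambda$ we have $\operatorname{Re}t_r=1/\sqrt2$ and
\[
\frac d{dr}\operatorname{Re}(\p_t\zeta,\zeta)=\operatorname{Re}\big(t_r(\p_t^2\zeta,\zeta)+\bar t_r(\p_t\zeta,\p_t\zeta)\big).
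\]
After using the equation, the main term on the right is $2^{-1/2}\int_\Sigma(|\p_t\zeta|^2+a_0^{kl}\nabla_k\zeta\nabla_l\bar\zeta)$. The lower order terms are absorbed because $\|\zeta\|\le CT\|\p_t\zeta\|$. Therefore
\[
\|\p_t\zeta\|^2+\|\nabla\zeta\|^2\le C\int_{\p\Omega_\lambda}|(F,\zeta)|\,|dt| .
\]
In particular $|\zeta|_1\le CT|F|_0$.

Take finitely many smooth vector fields spanning the tangent spaces of $\Sigma$. For $k=0,1$, apply the inequality after commuting $k+1$ of these fields with $E$, and move one of them off $F$. The commutator terms gain a factor $T$ by Poincar\'e's inequality. This bounds all derivatives of order $k+2$ that contain at most one $\p_t$, and the equation bounds the others.

Existence follows by continuity from $\p_t^2+\Delta_\Sigma$, for which the problem is solvable on each eigenspace of $\Delta_\Sigma$. The case $k=\frac12$ follows by interpolation.
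\end{proof}

\section{An approximate solution of algebraic order}\label{approx}

From now until the end of Section \ref{linear}, $\Sigma_t$ is an analytic solution of \eqref{law}. This section takes finitely many steps, and we may shrink the neighborhood of $t=0$ at each one.

\subsection{Matched expansions}

\begin{lem}\label{trans}
Let $f_1,f_2$ be piecewise analytic, and let $a_0,a_1$ be analytic on the moving hypersurface. There are piecewise analytic $\theta,n$ such that
\[
Dn+\tfrac12\Delta_\rho\theta=f_1,\qquad D\theta+2\rho n=f_2,\qquad[\theta]=a_0,\qquad[\p_\nu\theta]=a_1 .
\]
\end{lem}

\begin{proof}
Eliminating $n$ gives $P\theta=f$, with $P=\Delta_\rho-D\rho^{-1}D$. The moving hypersurface is noncharacteristic, since $V^2<\rho$. By the Cauchy--Kovalevskaya theorem there is an analytic $g$ near it with $Pg=f^+-f^-$ and Cauchy data $(a_0,a_1)$.

By Cartan's Theorem B \cite{Car}, the sheaf of real analytic functions on a closed analytic submanifold of a Euclidean space has vanishing first cohomology. So if two open sets cover the manifold, an analytic function on their intersection is a difference of analytic functions on the two sets. On the product of a time interval and the torus, apply this to a tubular neighborhood of the moving hypersurface, to the complement of the hypersurface, and to the function equal to $g$ on the $+$ side and $0$ on the $-$ side. We obtain a piecewise analytic $\theta_\sharp$ with $\theta_\sharp^+-\theta_\sharp^-=g$. If $X=\R^d$, do the same on the sphere $\R^d\cup\{\infty\}$ with $e^{|x|^2}g$, and multiply the result by $e^{-|x|^2}$.

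Now $f-P\theta_\sharp$ is analytic across the hypersurface, hence strip analytic. Solve $P\theta_\flat=f-P\theta_\sharp$ with zero data at $t=0$, by the abstract Cauchy--Kovalevskaya theorem \cite{Nis} in the scale of square integrable holomorphic functions on strips. Then take $\theta=\theta_\sharp+\theta_\flat$.
\end{proof}

Away from the layer we look for $\Psi=e^\Theta$, with $\Theta=i\theta+\e n$. Then $\cG(e^\Theta)=e^\Theta(i\e^2R_1-\e R_2)$, where
\begin{align*}
R_1&=Dn+\tfrac12\Delta_\rho\theta+\e\nabla\theta\cdot\nabla n,\\
R_2&=D\theta+\rho\,\frac{e^{2\e n}-1}\e+\frac\e2|\nabla\theta|^2-\e q-\frac{\e^2}2\Delta_\rho n-\frac{\e^3}2|\nabla n|^2 .
\end{align*}
In the layer we look for $\Psi=e^{\Theta^-}G$. Then $\cG(\Psi)=G\,\cG(e^{\Theta^-})+e^{\Theta^-}\cN(G)$, where
\[
\cN(G)=i\e DG+\frac{\e^2}2\Delta_\rho G+\e^2\nabla\Theta^-\cdot\nabla G-\rho e^{2\e n^-}(|G|^2-1)G .
\]
We use the coordinates \eqref{coord} and finite sums
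\[
h^\e=\sum_{j\ge1}\e^jh_j,\qquad(\theta,n)=\sum_{j\ge0}\e^j(\theta_j,n_j),\qquad G=Q^\e+\sum_{j\ge1}\e^jG_j .
\]
The $h_j(t,y)$ are analytic, and the $\theta_j,n_j$ are piecewise analytic in $(t,x)$. The function $Q^\e$ is the soliton \eqref{Q} with the parameters of $\Sigma_t^\e$, normalized to tend to $1$ at $-\infty$. Each $G_j(t,y,z)$ belongs to the class $\mathcal P$ of sums of a profile and $m(z)$ times a polynomial in $z$.

Let $G^\infty$ be the polynomial part of $G$ at $+\infty$. The mismatch on the $+$ side is
\[
M=\log G^\infty+\Theta^--\Theta^+,
\]
where the logarithm starts with $-2i\alpha$. We expand $\cN(G)$ and $M$ as formal series in $\e$ at fixed $z$. The coefficients of $\cN(G)$ lie in $\mathcal P$, and those of $M$ are polynomials in $z$.

\begin{lem}\label{formal}
For every $j\ge0$ the sums can be chosen so that, as formal series,
\begin{equation}\label{Aj}
R_1,R_2=O(\e^j),\qquad\cN(G)=O(\e^{j+1}),\qquad M=i\e^j\mu_j(t,y)+O(\e^{j+1}),
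\end{equation}
with $\mu_j$ real and independent of $z$.
\end{lem}

\begin{proof}
For $j=0$ take empty sums. Assume \eqref{Aj}. We add the terms $\e^jh_j$ (none if $j=0$), $\e^j(\theta_j,n_j)$ and $\e^{j+1}G_{j+1}$. In this proof $Q=Q^0$.

For every hypersurface, its own soliton solves the leading order equation. So changing the hypersurface by $\e^jh_j$ changes $\cN(G)$ only by $O(\e^{j+1})$. The new coefficient of $\e^{j+1}$ in $\cN(G)$ is
\begin{equation}\label{coef}
\cL G_{j+1}+S_j+Bh_j+\big\{i\p_\nu\theta_j^-Q'-2\rho n_j^-(|Q|^2-1)Q\big\}.
\end{equation}
Here $S_j\in\mathcal P$ is the old coefficient, and $B$ is the linearization, with respect to the hypersurface, of the term of order $\e$ in $\cN(G)$. In that term, second derivatives of the hypersurface occur only through $\cG_1(Q)$. By \eqref{proj}, the operator $h\mapsto\la Bh,Q'\ra$ is of second order, and its principal part is $-2\kappa/\rho$ times \eqref{ell}.

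For $j\ge1$, the Cauchy--Kovalevskaya theorem gives $h_j$ such that $\la S_j+Bh_j,Q'\ra=0$. For $j=0$ we have $S_0=\cG_1(Q)$, and this orthogonality is \eqref{law}.

We next solve $\cL G_\sharp=-S_j-Bh_j$ in $\mathcal P$. The system \eqref{limit} with polynomial right-hand sides has a polynomial solution: integrate the second equation, and invert $\frac12\p_z^2-2\kappa^2$ on polynomials. Subtracting the corresponding term $\cL(mQ(p+i\vartheta))$ leaves a profile orthogonal to $Q'$, and Lemma \ref{ode} applies. By \eqref{orth} and the same lemma, whatever $\theta_j$ and $n_j$ are, the braces in \eqref{coef} are cancelled by a term $U+a_0e_0$. We let $G_{j+1}=G_\sharp+U+a_0e_0$, so that \eqref{coef} vanishes.

It remains to choose $\theta_j$ and $n_j$. The new coefficient of $\e^j$ in $M$ is $i(\tilde\mu_j-[\theta_j])$, where $\tilde\mu_j(t,y)$ is real and is determined by $\mu_j$ and $h_j$. Write the coefficient of $\e^{j+1}$ as $p+i\vartheta$. The term $a_0e_0$ changes $\vartheta$ only by a constant. Hence $\vartheta'(0)$ equals $-[\p_\nu\theta_j]$ plus a function that is already determined. By Lemma \ref{trans} we can choose $\theta_j,n_j$ so that
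\[
R_1,R_2=O(\e^{j+1}),\qquad[\theta_j]=\tilde\mu_j,\qquad\vartheta'(0)=0 .
\]

Taking polynomial parts commutes with $\cN$. So both $e^{\Theta^+}$ and $e^{\Theta^-}G^\infty=e^{\Theta^++M}$ now solve $\cG=O(\e^{j+2})$. Subtracting the two equations shows that $(p,\vartheta)$ is a polynomial solution of \eqref{limit}. Since $\vartheta'(0)=0$, it follows that $p=0$ and that $\vartheta$ is independent of $z$. This is \eqref{Aj} for $j+1$.
\end{proof}

\subsection{Global coordinates and the residual}

Apply Lemma \ref{formal} with $j=14$. Then choose $s_0$ so small that $\Theta^\pm$ and the normal coordinates are analytic for $|s|\le5s_0$. Define
\begin{equation}\label{Psia}
\Psi_a=(1-m)e^{\Theta^-}+me^{\Theta^+}+\chi(s)\,e^{\Theta^-}\big(G-(1-m)-mG^\infty\big)
\end{equation}
for $|s|\le2s_0$, and $\Psi_a=e^\Theta$ elsewhere. The last bracket in \eqref{Psia} is a profile that depends analytically on $\e$. From now on $Q$ is \eqref{Q} with $\omega=\theta_0^--\alpha$.

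To fix the hypersurface, let $(y,s)$ be the normal coordinates of $x$ relative to $\Sigma$, and put
\[
\Phi^\e_t(x)=x+tu(0,x)+\chi(s/2)\big[Y+h^\e\nu+s\nu^\e-x-tu(0,x)\big].
\]
This is a diffeomorphism of $X$ for small real $t$ and $\e$, and it agrees with \eqref{coord} for $|s|\le2s_0$. We pull back all functions and operators by $\Phi_t^\e$, and keep their names. At $t=\e=0$ the map is the identity, and $D=\p_t+b_0\cdot\nabla$ with $b_0=-\chi(s/2)(V\nu+O(s))$. So if $s_0$ is small, \eqref{hyp} holds for all complex $|t|,|w|\le T$ and all $\e\le T$.

\begin{prop}\label{Pa}
The following hold uniformly for small $\e$ and small complex $t,w$.
\begin{enumerate}
\item[(i)] For $k\le2$, $(\e\nabla)^k\Psi_a$ is bounded, and $(\e\nabla)^k\cG(\Psi_a)=O(\e^{13})$ in $L^2\cap L^\infty$.
\item[(ii)] On $X$, $\ |\Psi_a|^2-1=\chi(|Q|^2-1)+O(\e)$ and $\e\nabla\Psi_a=\chi Q'\nabla s+O(\e)$.
\item[(iii)] For $|s|\le2s_0$, $\ \Psi_a=Q+\e\Psi_1+\e^2\Psi_2+O(\e^3\la z\ra^3)$, with $\Psi_k=O(\la z\ra^k)$. This expansion may be differentiated in $(t,y,z)$. As $z\to\pm\infty$, $\Psi_1'-i\p_\nu\theta_0^\pm Q$ decays exponentially with its derivatives.
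\end{enumerate}
\end{prop}

\begin{proof}
The bounds on $\Psi_a$, (ii) and (iii) follow from \eqref{Psia} by Taylor's formula in $(s,\e)$, using $[\theta_0]=-2\alpha$. For $|z|\le\log^2\e$, write $\Psi_a=e^{\Theta^-}G+m(e^{\Theta^+}-e^{\Theta^-}G^\infty)$. By \eqref{Aj} and Taylor's formula, the residual there is $O(\e^{14}\la z\ra^C)$. For $|z|\ge\log^2\e$, the profile in \eqref{Psia} is smaller than every power of $\e$, and $\cG(e^\Theta)=O(\e^{15})$ in $L^2\cap L^\infty$. The same bounds hold after applying $\e\nabla$.
\end{proof}

\section{Control for the linearized operator}\label{linear}

Let $L$ be the linearization of $\cG$ at $\Psi_a$. This section proves the following.

\begin{prop}\label{inverse}
There is $C_0$ such that the following holds for small $T$, whenever $\e\le\eta$ and $T/2\le\lambda-\eta<\lambda\le T$. For every $F$ on $X$ with $\|F\|_{0,\lambda}<\infty$, there is $v$ such that
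\[
\|Lv-F\|_{0,\lambda-\eta}\le C_0\big(T+\sqrt{\e/\eta}\,\big)\|F\|_{0,\lambda},\qquad
\sup_{t\in\Omega_{\lambda-\eta},\,|w|<\lambda-\eta}\|v_w(t)\|_{H^2}\le C_0\e^{-6}\|F\|_{0,\lambda}.
\]
\end{prop}

Put $\delta=\sqrt{\e/\eta}$. We use Lemma \ref{spaces}(i) a bounded number of times, each time decreasing $\lambda$ by a fixed fraction of $\eta$, and we drop $\lambda$ from the notation. In this notation that lemma reads
\begin{equation}\label{half}
\e^{1/2}\|a\|_{k+1/2}\le C\delta\|a\|_k .
\end{equation}
We write $\cO(A)$ for a function on $X$ whose norm $\|\cdot\|_0$ is at most $CA$. Functions of $z$ are evaluated at $z=s/\e$, so that passing from $L^2(dz)$ to $L^2(ds)$ gains a factor $\e^{1/2}$.

For a scalar $a$ we have the Leibniz rule
\begin{equation}\label{leib}
L(aF)=aLF+\Big(i\e Da+\frac{\e^2}2\Delta_\rho a\Big)F+\e^2\nabla a\cdot\nabla F .
\end{equation}
We also have
\begin{equation}\label{gauge}
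L(i\Psi_a)=i\cG(\Psi_a),\qquad L\Psi_a=\cG(\Psi_a)-2\rho|\Psi_a|^2\Psi_a .
\end{equation}
Finally, if $p(z)$ decays exponentially, the Cauchy--Schwarz inequality gives, in $L^2(ds)$,
\begin{equation}\label{taylor}
\|p\,(f-f(0))\|\le C\e\|\p_sf\|,\qquad\|p\,(f-f(0)-s\p_sf(0))\|\le C\e^2\|\p_s^2f\| .
\end{equation}

\subsection{Tails}

The functions $e_0$ and $e_1$ do not decay, so they must be continued outside the layer. Given scalars $a_0,a_1$, let $\theta$ be given by Lemma \ref{spaces}(iii), and put
\[
n=-\frac{D\theta}{2\rho},\qquad\cT(a_0,a_1)=m\Psi_a\,(i\theta+\e n).
\]

\begin{lem}\label{tail}
Let $p_1$ be the profile $-mQ-\cL(mQ)/(2\rho)$. There is a profile $p_0$ such that
\[
L\cT(a_0,a_1)=\chi\big[a_0\cL e_0+\e(a_1\cL e_1+\p_ta_0\,p_1+a_0p_0)\big]+\e^2\cO\big(\|a_0\|_{3/2}+\|a_1\|_{1/2}\big).
\]
\end{lem}

\begin{proof}
Write $A=\|a_0\|_{3/2}+\|a_1\|_{1/2}$. By \eqref{leib}, \eqref{gauge} and Proposition \ref{Pa}, uniformly for $0\le s\le s_0$,
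\[
L(im\Psi_a)=\cL e_0+\e p_0+O(\e^2),\qquad L(m\Psi_a)=-2\rho m\Psi_a-2\rho p_1+O(\e).
\]
Here $\cL e_0$ and $p_0$ are supported in $1\le z\le2$, and in the term $-2\rho m\Psi_a$ the coefficient $\rho$ is not frozen on $\Sigma_t$.

Apply \eqref{leib} with $a=\theta$ and with $a=\e n$. The terms $-\e m\Psi_aD\theta$ and $-2\e\rho nm\Psi_a$ cancel. On the support of $m$ we have $\e\le s$, so Lemma \ref{spaces}(iii) gives $\e^3m\Delta_\rho n=\e^2\cO(A)$. The terms containing $\Delta_\rho\theta$, $Dn$ and $\nabla n$ are also $\e^2\cO(A)$. We are left with
\[
L\cT=\theta(\cL e_0+\e p_0)+\e\,\p_s\theta\,e_0'-2\e\rho np_1+\e^2\cO(A).
\]
By \eqref{taylor} we may replace $\theta$ by $a_0+\e za_1$, $\p_s\theta$ by $a_1$, and $2\rho n$ by its trace. This trace is $Va_1-\p_ta_0+O(\e)(|a_1|+|\nabla a_0|)$. The coefficient of $\e a_1$ is then $z\cL e_0+e_0'-Vp_1$. It equals $\cL e_1$, because $\cL(ze_0)=z\cL e_0+e_0'+VmQ$.
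\end{proof}

\subsection{Sources in the layer}

In this subsection $r$ is a function on $\Sigma$ with values in $L^2_\gamma$.

\begin{lem}\label{layer}
If $\la r,Q'\ra=0$, there is $v$ such that
\[
Lv=\e\chi r+\e^2\cO\big(\delta\|r\|_{1/2}+\|\la r,iQ\ra\|_{1/2}\big).
\]
\end{lem}

\begin{proof}
Take $U,a_0,a_1$ from Lemma \ref{ode}. Their norms $\|\cdot\|_{1/2}$ are at most $C\|r\|_{1/2}$, with $U$ valued in $H^2_\gamma$. Put $v=\e\chi U+\cT(\e a_0,a_1)$.

The difference $L(\chi U)-\chi\cL U$ is bounded pointwise by
\[
C\e\la z\ra\big(|U|+|U'|+|\p_{t,y}U|+\e|\nabla_y^2U|\big).
\]
By \eqref{half},
\[
L(\e\chi U)-\e\chi\cL U=\e^2\cO\big(\e^{1/2}\|U\|_1+\e^{3/2}\|U\|_2\big)=\e^2\cO(\delta\|r\|_{1/2}).
\]
Now apply Lemma \ref{tail}. Again by \eqref{half}, $\|\e a_0\|_{3/2}\le C\delta^2\|r\|_{1/2}$ and $\chi(\p_ta_0\,p_1+a_0p_0)=\cO(\delta\|r\|_{1/2})$. The formula for $a_1$ in Lemma \ref{ode} gives the remaining error term.
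\end{proof}

A component along $Q'$ is removed by displacing the soliton.

\begin{lem}\label{general}
For every $r$ there is $v$ such that $Lv=\e\chi r+\e^2\cO(\|r\|_{1/2})$.
\end{lem}

\begin{proof}
By Proposition \ref{Pa}(iii), for each profile $P$ there are profiles $\cL_1P$ and $\cL_2P$ such that
\begin{equation}\label{LP}
L(\chi P)=\chi\big(\cL P+\e\cL_1P+\e^2\cL_2P\big)+O(\e^3e^{-\gamma|z|}).
\end{equation}
The term of order $\e$ in $\cG(\Psi_a)$ vanishes, that is, $\cL\Psi_1+\cG_1(Q)=0$. Differentiating in $z$ and using \eqref{G01}, we find
\[
\cL_1Q'=-\cL\Psi_1'-i\beta'Q'+\varrho'(|Q|^2-1)Q .
\]
The right-hand side is orthogonal to $Q'$ and to $iQ$. For the last two terms this is \eqref{orth}. For the first, orthogonality to $Q'$ follows from the symmetry of $\cL$. Orthogonality to $iQ$ follows from \eqref{flux}, since $\Psi_1'$ is asymptotic to constant multiples of $iQ$.

Hence Lemma \ref{ode} gives $P_k=U_k+c_ke_0$, $k=0,1$, with profiles $U_k$ and analytic scalars $c_k$, such that
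\[
\cL P_0=-\cL_1Q',\qquad\cL P_1=-iQ' .
\]
Differentiate $\cG_0(Q)=0$ in $V$, keeping $\rho$ and $Q(-\infty)$ fixed. This gives $\cL\p_VQ=iQ'$. So $P_1+\p_VQ$ solves the homogeneous equation and decays at $-\infty$, and it is therefore a multiple of $Q'$. From \eqref{Q} and \eqref{orth},
\begin{equation}\label{mass}
\la iP_1,Q'\ra=-\la i\p_VQ,Q'\ra=2\kappa/\rho .
\end{equation}

For a scalar $\zeta(t,y)$ define
\[
v_\zeta=\chi\big(\e^{-1}\zeta Q'+\p_t\zeta\,U_1+\zeta U_0\big)+\cT(c_1\p_t\zeta+c_0\zeta,\,0).
\]
We compute $Lv_\zeta$ from \eqref{leib}, \eqref{LP} and Lemma \ref{tail}, recalling that $b^y=O(\e\la z\ra)$. The term of order $\e^{-1}$ is $\zeta\cL Q'=0$. The term of order $1$ is
\[
\zeta(\cL_1Q'+\cL P_0)+\p_t\zeta\,(iQ'+\cL P_1)=0 .
\]
The term of order $\e$ is
\[
\mathcal B\zeta=\p_t^2\zeta\,(iU_1+c_1p_1)+\tfrac12\Delta_{\Sigma_t}\zeta\,Q'+\mathcal B_1\zeta,
\]
where $\mathcal B_1$ is a first order operator in $(t,y)$ whose coefficients are profiles. Apart from the error in Lemma \ref{tail}, the remainder is bounded by $C\e^2e^{-\gamma|z|}$ times derivatives of $\zeta$ of order at most three. Since $\e^{1/2}\|\zeta\|_3\le C\|\zeta\|_{5/2}$, we obtain
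\[
Lv_\zeta=\e\chi\mathcal B\zeta+\e^2\cO(\|\zeta\|_{5/2}).
\]

We have $p_1=ie_0-\cL(mQ)/(2\rho)$, and the last term is orthogonal to $Q'$. So \eqref{mass} gives
\[
\la\mathcal B\zeta,Q'\ra=\frac{2\kappa}\rho\Big(\p_t^2\zeta+\frac{\kappa^2}3\Delta_{\Sigma_t}\zeta\Big)+\la\mathcal B_1\zeta,Q'\ra .
\]
By Lemma \ref{disp} there is $\zeta$ with $\la\mathcal B\zeta,Q'\ra=\la r,Q'\ra$ and $\|\zeta\|_{5/2}\le C\|r\|_{1/2}$. Add to $v_\zeta$ the function given by Lemma \ref{layer} for the source $r-\mathcal B\zeta$.
\end{proof}

\subsection{General sources}

\begin{proof}[Proof of Proposition \ref{inverse}]
Write $F=\e^2f$, and normalize $\|f\|_0=1$. Define scalars $f_1,f_2$ by $\bar\Psi_af=if_1-f_2$. Let $(\theta,n)$ solve \eqref{bog}, and put $v_1=\Psi_a(i\theta+\e n)$. Note that we never divide by $\Psi_a$, which may vanish. By \eqref{leib} and \eqref{gauge},
\[
Lv_1=\e^2|\Psi_a|^2f-2\e\rho(|\Psi_a|^2-1)\Psi_an+\e^2\nabla\Psi_a\cdot\nabla(i\theta+\e n)+\cG(\Psi_a)(i\theta+\e n).
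\]
Lemma \ref{sound} shows that $\theta$, $\nabla\theta$, $n$ and $\e\nabla n$ are $\cO(T)$. Using Proposition \ref{Pa}, we get
\[
Lv_1=\e^2f+\e\chi r+\e^2\cO(T),
\]
where
\[
r=-2\rho(|Q|^2-1)Q\,n+iQ'\p_s\theta+\e Q'\p_sn+\e(|Q|^2-1)f .
\]
We regard $r$ as a function of $(t,y,z)$, extended by zero to $|s|>2s_0$.

Let $g(s)=(\theta(s+\e)-\theta(s))/\e$ for $|s|<s_0$. By \eqref{bog}, $\p_t\theta$ is the sum of $-b\cdot\nabla\theta-2\rho n$, whose gradient is $\cO(1)$, and a term $\cO(\e)$. Hence $\p_tg=\cO(1)$. With Lemma \ref{sound}, this gives $\|g\|_1+\|n\|_1\le C$. Split $r=r_1+r_2$, where
\[
r_1=-2\rho(|Q|^2-1)Q\,n|_{s=0}+iQ'g|_{s=0}.
\]
Lemma \ref{spaces}(ii) gives $\|r_1\|_{1/2}\le C$. By \eqref{orth}, $r_1$ is orthogonal to both $Q'$ and $iQ$. So Lemma \ref{layer} gives $v_2$ with
\[
Lv_2=\e\chi r_1+\e^2\cO(\delta).
\]

To estimate $r_2$, use \eqref{taylor} for $n$, and the bound $|\p_s\theta(s)-g(0)|\le(|s|+\e)^{1/2}\|\p_s^2\theta\|_{L^2(ds)}$. They show that $e^{\gamma|z|}r_2$ has size $O(\e)$ in $L^2(ds)$. Thus $\|r_2\|_0\le C\e^{1/2}$ as a function with values in $L^2_\gamma$, and \eqref{half} gives $\|r_2\|_{1/2}\le C\delta$. Lemma \ref{general} gives $v_3$ with
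\[
Lv_3=\e\chi r_2+\e^2\cO(\delta).
\]
Then $v=v_1-v_2-v_3$ satisfies $Lv=\e^2f+\e^2\cO(T+\delta)$, which is the first estimate.

For the second, the bounds above show that each term in $v$ has norm at most $C\e^{-3}$ in $E_\lambda(H^2)$. The largest is $\e^{-1}\chi\zeta Q'$. By \eqref{cauchyt}, the supremum in $t$ costs at most another factor $C\e^{-1/2}$. Since $\|F\|_0=\e^2$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent\textbf{Necessity of the law.} Assume \eqref{carry}, and use the coordinates \eqref{coord} with $h^\e=\e h$. Then the solution of \eqref{G} has the form $\Psi=Q+K$, with $|K|\le C\e\la z\ra$. Test the equation against $\xi(t,y)\chi(\e z)Q'$ with the measure $dt\,dy\,dz$, where $\xi$ is smooth, real and supported in $|t|<\tau$.

Move all derivatives of $K$ onto the test function. The term $\cL K$ contributes an exponentially small amount, since $\cL Q'=0$. Every other term containing $K$ either has a factor $\e\la z\ra$ or is at least quadratic in $K$, and so contributes $O(\e^2)$. Hence
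\[
\e\iint\xi\,\la\cG_1(Q),Q'\ra\,dt\,dy=O(\e^2).
\]
By \eqref{proj}, $\mathcal E=0$. This proves (i).

\medskip
\noindent\textbf{Analyticity.} When $\Sigma_t$ is written locally as a graph, \eqref{law} is a scalar equation of second order in space-time with analytic coefficients. It is elliptic by \eqref{ell}. Smooth solutions of analytic elliptic equations are analytic in the interior \cite{Mor}. This proves (ii).

\medskip
\noindent\textbf{An exponentially small residual.} Fix $T$ small with $C_0T\le\frac18$. Fix $A\ge1$ with $C_0A^{-1/2}\le\frac18$, and put $\eta=A\e$ and $\lambda_j=T-j\eta$.

Start from $v^0=0$. Given $v^j$, let $F_j=\cG(\Psi_a+v^j)$. Apply Proposition \ref{inverse} to $F_j$ with $\lambda=\lambda_j$, call the result $v$, and put $v^{j+1}=v^j-v$. We claim that for small $\e$, as long as $\lambda_j\ge T/2$,
\begin{equation}\label{iter}
\|F_j\|_{0,\lambda_j}\le C_12^{-j}\e^{13},\qquad\sup\|v^j\|_{H^2}\le2C_0C_1\e^7 .
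\end{equation}
The supremum is over $t\in\Omega_{\lambda_j}$ and $|w|<\lambda_j$, and $C_1$ comes from Proposition \ref{Pa}(i).

The second bound at step $j+1$ follows by summing the first over the previous steps. For the first bound, write $\cG(\Psi_a+v)=\cG(\Psi_a)+Lv+\mathcal Q(v)$. Here $\mathcal Q$ consists of quadratic and cubic terms, with bounded coefficients and no derivatives. Then
\[
F_{j+1}=F_j-Lv+\mathcal Q(v^{j+1})-\mathcal Q(v^j).
\]
Since $d\le3$, we have $H^2\subset L^\infty$, and therefore
\[
\|F_{j+1}\|_{0,\lambda_{j+1}}\le\big(\tfrac14+C\e^7\e^{-6}\big)\|F_j\|_{0,\lambda_j}\le\tfrac12\|F_j\|_{0,\lambda_j}.
\]
This proves \eqref{iter}.

Stop at $j=\lfloor T/(2A\e)\rfloor$. Set $w=0$, restrict to real $|t|\le T/4$, and use \eqref{cauchyt}. The functions obtained are $\iota$-real, so they are ordinary complex valued functions. Undo the map $\Phi_t^\e$ and multiply by $\sqrt\rho\,e^{i\phi/\e}$. This turns $\Psi_a$ and $v^j$ into functions $\psi_a$ and $v_*$.

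Let $R_a$ and $R_*$ be the residuals of $\psi_a$ and $\psi_a+v_*$ in \eqref{GP}. With $\|f\|_{H^\sigma_\e}=\|(1-\e^2\Delta)^{\sigma/2}f\|_{L^2}$, we have, for some $c_1>0$ and all $|t|\le T/4$,
\begin{equation}\label{final}
\|v_*\|_{H^2_\e}+\|R_a\|_{H^2_\e}\le C\e^7,\qquad\|R_*\|_{L^2}\le\e\,e^{-c_1/\e}.
\end{equation}

\medskip
\noindent\textbf{The exact solution.} Put $\psi_0^\e=(\psi_a+v_*)(0)$. Let $S(t)=e^{i\e t\Delta/2}$, and define
\[
N(v)=(|\psi_a+v|^2-1+W)(\psi_a+v)-(|\psi_a|^2-1+W)\psi_a .
\]
Then $\psi_a+v$ solves \eqref{GP} if and only if
\begin{equation}\label{duh}
v(t)=S(t)v(0)+\frac1{i\e}\int_0^tS(t-t')\big(N(v)-R_a\big)\,dt' .
\end{equation}
The function $v_*$ satisfies \eqref{duh} with the additional term $\mathcal D=(i\e)^{-1}\int_0^tS(t-t')R_*\,dt'$. By \eqref{final}, $\|\mathcal D\|_{L^2}\le e^{-c_1/\e}$. Also $\|\mathcal D\|_{H^2_\e}\le C$, because all the other terms in that identity are bounded in $H^2_\e$. By interpolation, $\|\mathcal D\|_{H^{7/4}_\e}\le Ce^{-c_1/(8\e)}$.

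Since $7/4>d/2$, we have
\[
\|f\|_{L^\infty}\le C\e^{-d/2}\|f\|_{H_\e^{7/4}},\qquad
\|fg\|_{H_\e^{7/4}}\le C\e^{-d/2}\|f\|_{H_\e^{7/4}}\|g\|_{H_\e^{7/4}} .
\]
The functions $(\e\nabla)^k\psi_a$ are bounded for $k\le2$. So $N$ is Lipschitz on the ball of radius $\e^{d/2}$ in $H^{7/4}_\e$, with a constant $C_2$ independent of $\e$.

Let $0<c\le\min(c_1/8,\gamma)$, and suppose that $\|v(0)-v_*(0)\|_{H^2}\le e^{-c/\e}$. Equation \eqref{duh} has a unique local solution in $H^2$, which persists as long as it stays bounded in $L^\infty$. While it remains in the above ball, Gronwall's inequality gives
\[
\|v(t)-v_*(t)\|_{H_\e^{7/4}}\le Ce^{(C_2|t|-c)/\e}.
\]
Take $\tau=\min(T/4,\,c/(2C_2))$. For small $\e$, a continuity argument shows that the solution stays in the ball on $[-\tau,\tau]$, and that $\|\psi^\e-\psi_a\|_{L^\infty}\le C\e^5$ there.

Finally, the signed distance to $\Sigma_t^\e$ equals the signed distance to $\Sigma_t$ minus $\e h_1$, up to $O(\e^2)$, and the two nearest point parameters differ by $O(\e)$. Hence Proposition \ref{Pa}(iii) gives \eqref{carry}, with $\omega=\theta_0^--\alpha$ and $h=h_1$. Formula \eqref{Psia} gives \eqref{outside}. The equation and the jump of $\theta_0$ come from the first step of Lemma \ref{formal}. This proves (iii), and Theorem \ref{soft} follows. \qed

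\end{document}
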